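\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\bN}{\overline{\mathcal{N}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\SLE}{SLE}
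\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The conformal loop ensemble nesting field:\\ optimal regularity and recovery of the loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted nesting field of $\CLE_\kappa$, $8/3<\kappa<8$, is the limit as $\eps\to0$ of the centered sum of i.i.d.\ weights over the loops surrounding an $\eps$-ball. Miller, Watson, and Wilson constructed it in $H^{-2-\delta}_\loc$ for weights of finite variance. We show that for such weights the convergence holds almost surely in $H^{-s}_\loc$ for every $s>0$, which is optimal. More generally, a centered limit exists if and only if the weights have finite mean, and we find the exact moment condition for convergence in each space $W^{-s,q}_\loc$. We also prove that when the weights have one sign, the field determines the gaskets of all generations. In particular, the unweighted field determines the loops if and only if $\kappa\le4$, as Miller, Watson, and Wilson predicted.
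\end{abstract}

\tableofcontents

\section{Introduction}

For each $\kappa\in(8/3,8)$, the conformal loop ensemble $\CLE_\kappa$ is a conformally invariant random family of non-crossing loops in a simply connected domain $D\subsetneq\C$ \cite{She,SW}. It describes, provably in some cases and conjecturally in others, the scaling limit of all the interfaces of a critical $O(n)$ or FK model. On a lattice, the interfaces are encoded by the function which counts the loops around each face. In the continuum this function is infinite almost everywhere. We determine in what sense it survives, and whether it still encodes the loops.

Let $\Gamma$ be a nested $\CLE_\kappa$ in $D$. Give its loops i.i.d.\ weights $\xi_\CL$ with law $\mu$, and let $\xi$ denote a generic weight. Write $\CN_z(\eps)$ for the number of loops surrounding the ball $B(z,\eps)$ and $\CS_z(\eps)$ for the sum of their weights. When $\xi$ is integrable, set
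\[
h_\eps(z)=\CS_z(\eps)-\E[\CS_z(\eps)].
\]
Miller, Watson, and Wilson \cite[Theorems 1.1 and 6.2]{MWW} proved that if $\E[\xi^2]<\infty$, then $h_\eps$ converges to a conformally invariant element of $H^{-2-\delta}_\loc(D)$, the \emph{weighted nesting field}. The case $\mu=\delta_1$ is the \emph{nesting field}. Their convergence is almost sure against each test function, and almost sure in $H^{-2-\delta}_\loc(D)$ along geometric sequences. Basok and Izyurov \cite{BI}, in their work on double dimers, observed that the same arguments give convergence in probability in $H^{-1-\delta}_\loc(D)$. We know of no stronger general result. For $\kappa=4$ and symmetric Bernoulli weights the limit is a Gaussian free field (GFF), which lies in $H^{-s}_\loc$ for every $s>0$.

Our first theorem identifies the weights for which the field exists. Let $\nu$ be the typical nesting rate, so that $\E[\CN_z(\eps)]\sim\nu\log(1/\eps)$. Write $\ang{x}=\max(1,|x|)$, and for $0<\eps\le1$ set
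\[
\gamma(\eps)=\frac{\nu}{2}\,\E\big[\xi\log\min(\ang{\xi},\eps^{-2})\big].
\]

\begin{theorem}\label{thm:exist}
Fix $\kappa\in(8/3,8)$, a simply connected domain $D\subsetneq\C$, and a probability measure $\mu$ on $\R$.
\begin{enumerate}[(i)]
\item If $\E|\xi|<\infty$, there is a random distribution $h$ such that almost surely, as $\eps\to0$,
\[
h_\eps+\gamma(\eps)\to h\quad\text{in $H^{-s}_\loc(D)$ for every $s>1$.}
\]
Almost surely, for every conformal map $\varphi$ on $D$, the corresponding limit for the loops $\varphi(\Gamma)$, carrying the same weights, exists as a distribution and equals $h\circ\varphi^{-1}$.
\item If $\E|\xi|=\infty$ and $f\in C_c^\infty(D)$ is nonnegative and nonzero, there is no deterministic function $b$ for which $\int f(z)\CS_z(\eps)\,dz-b(\eps)$ is tight as $\eps\to0$.
\end{enumerate}
\end{theorem}

Thus $h_\eps$ itself converges if and only if $\gamma(\eps)$ has a finite limit. This holds, for example, if $\E[|\xi|\log\ang\xi]<\infty$ or if $\xi$ is integrable and symmetric. The field of \cite{MWW} is $h-\gamma(0+)$.

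Next we give the exact regularity in the Sobolev (Bessel potential) spaces $W^{-s,q}$, where $H^{-s}=W^{-s,2}$. For $s>0$ and $1<q<\infty$, define $p$ and $\Upsilon$ by
\begin{equation}\label{eq:Ups}
\frac1p=\frac s2+\frac1q,\qquad
\Upsilon(x)=\begin{cases}\ang{x}^p& p>1,\\ \ang{x}\log^{1/q}(e\ang{x})&p=1,\\ \ang{x}&p<1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:reg}
Suppose that $\E|\xi|<\infty$, and let $s>0$ and $1<q<\infty$.
\begin{enumerate}[(i)]
\item If $\E[\Upsilon(\xi)]<\infty$, then almost surely $h_\eps+\gamma(\eps)\to h$ in $W^{-s,q}_\loc(D)$ as $\eps\to0$.
\item If $\E[\Upsilon(\xi)]=\infty$, then almost surely $h$ is not in $W^{-s,q}_\loc$ on any nonempty open set.
\item If $\mu\ne\delta_0$, then almost surely $h$ is not a signed measure on any nonempty open set.
\end{enumerate}
\end{theorem}

For $0<s<1$, convergence in $H^{-s}_\loc$ is therefore equivalent to $\E[|\xi|^{2/(1+s)}]<\infty$. Under the hypothesis of \cite{MWW} it holds for every $s>0$, and (iii) rules out $s=0$. If $\xi$ has moments of all orders, as in the unweighted case, Sobolev embedding gives almost sure convergence in the H\"older--Besov space $C^{-\delta}_\loc(D)$ for every $\delta>0$.

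By construction, $h$ is a function of the loops and weights. For $\kappa=4$ and symmetric Bernoulli weights the converse holds as well, by the theory of local sets of the GFF (a result of Miller and Sheffield; see \cite{ASW}). It was predicted in \cite[Section~1 and Question~2]{MWW} that the nesting field determines $\Gamma$ for all $\kappa\le4$, and that it does not for $\kappa>4$. Our last theorem confirms this.

\begin{theorem}\label{thm:recover}
Suppose that $\E|\xi|<\infty$ and that $\mu$ is concentrated on $[0,\infty)$ or on $(-\infty,0]$. Then $h$ and the family $(\CS_z(\eps))_{z\in D,\,\eps>0}$ generate the same $\sigma$-algebra, up to null sets. If also $\mu(\{0\})=0$, then the following hold.
\begin{enumerate}[(i)]
\item For $\kappa\le4$, the field $h$ determines $\Gamma$ and all the weights.
\item For $\kappa>4$, the field $h$ determines the gaskets of all generations and the weight attached to each of their complementary components. When $\mu=\delta_1$ it contains no other information, and it does not determine $\Gamma$.
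\end{enumerate}
\end{theorem}

The last assertion of (ii) relies on the theorem of Miller, Sheffield, and Werner \cite{MSW} that for $\kappa>4$ the gasket does not determine the loops. We do not prove Theorem~\ref{thm:recover} for weights of both signs. In particular, the case of symmetric Bernoulli weights with $\kappa\neq4$ remains open.

For the convergence results, we truncate each weight at a level set by the area of its loop, as in the classical three-series theorem. The unweighted count is handled with two ideas from \cite{MWW}: conditioning on the loops that separate two points, and monotonicity in $\eps$. For Theorem~\ref{thm:recover} we build random measures $M_\theta$, formally $e^{-\theta h}\,dz$. For small imaginary $\theta$, the object $M_\theta$ can be read off from mollifications of $h$. By analytic continuation, $h$ then determines $M_\theta$ for all $\theta>0$. As $\theta\to\infty$, the mass of $B(z,r)$ decays like $e^{-\theta\CS_z(r)}$ relative to a deterministic scale. The complex martingales are controlled by the method of Biggins \cite{Big}. Related weightings by nesting and conformal radius appear in \cite{HL,CGS}, and the use of imaginary exponents is suggested by imaginary chaos \cite{JSW}.

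\subsection*{Outline}
Sections~\ref{sec:basic} and~\ref{sec:renewal} contain CLE and renewal estimates. We prove convergence and conformal invariance in Section~\ref{sec:conv}, and the negative parts of Theorems~\ref{thm:exist} and~\ref{thm:reg} in Section~\ref{sec:sharp}. Section~\ref{sec:chaos} constructs $M_\theta$ and shows that it is a function of $h$. We prove Theorem~\ref{thm:recover} in Section~\ref{sec:recover} and state some open problems in Section~\ref{sec:questions}.

\section{Basic CLE estimates}\label{sec:basic}

Let $A_\CL$ be the open set of points surrounded by the loop $\CL$, that is, those about which it has nonzero winding number. Set $A_\CL^\eps=\{z:B(z,\eps)\subset A_\CL\}$, so that $\CS_z(\eps)=\sum_\CL\xi_\CL\one_{A_\CL^\eps}(z)$. Let $\CU_0=\{D\}$, and let $\CU_n$ consist of the components of the sets $A_\CL$ for loops of generation $n$, the outermost loops having generation~$1$. The \emph{gasket} of $U\in\CU_n$ is $U\setminus\bigcup\CU_{n+1}$.

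A fixed point $z$ almost surely lies in some $U_z^n\in\CU_n$ for every $n$. Let $R_n(z)=\CR(z;U^n_z)$ be the conformal radius, and let $\Sigma_n(z)$ be the total weight of the first $n$ loops around $z$. Let $\CF_n$ be generated by the loops and weights of the first $n$ generations. A superscript $U$ refers to the weighted CLE in a subdomain $U$.

We use the Koebe distortion and quarter theorems freely, together with the following facts.

\begin{enumerate}[(P1)]
\item The law of $\Gamma$ is conformally invariant. Given $\CF_n$, the configurations in the domains $U\in\CU_n$ are independent weighted CLEs \cite{She,SW}.
\item The variables $T_n=\log(R_{n-1}(z)/R_n(z))$ are i.i.d.\ copies of a variable $T>0$ with
\begin{equation}\label{eq:SSW}
\Theta(\lambda):=\E[e^{\lambda T}]=\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2+8\lambda/\kappa}\big)}
\end{equation}
for $\re\lambda<\lambda_*:=1-2/\kappa-3\kappa/32$ \cite{SSW}. We have $\nu=1/\E[T]$ and $0<\lambda_*<1$, and $\Theta(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$. The overshoot of $T_1+\dots+T_n$ above a level has exponential tails, uniformly in the level \cite[Lemma~2.5]{MWW}.
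\item Let $\CN^*_z(r)$ count the loops with $z\in A_\CL\not\subset B(z,r)$. Then $\CN_z^*(r)-\CN_z(r)$ is stochastically dominated by twice a geometric variable whose parameter depends only on $\kappa$ \cite[Lemma~2.3 and Corollary~2.4]{MWW}.
\item Let $D=\D$, and let $X\subset\overline\D$ be a deterministic compact connected set meeting $\partial\D$. Given the loops which meet $X$, the other loops form independent CLEs in the components of the complement of the closure of the union of $X$ and these loops. See \cite{SW} for $\kappa\le4$ and \cite[Lemma~3.2]{GMQ} for $\kappa>4$.
\end{enumerate}

\begin{lemma}\label{lem:small}
Almost surely, every open set which meets the gasket of $D$ contains an outermost loop.
\end{lemma}
\begin{proof}
Take $D=\D$. The gasket has zero area, so a disk which meets it also meets an outermost loop $\CL$, say at $x$. It suffices to find arbitrarily small outermost loops near $x$.

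If $\kappa\le4$, the loops are disjoint Jordan curves. Infinitely many other outermost loops are then needed to cover the area outside $\CL$ in any neighborhood of $x$, and only finitely many loops exceed a given diameter. If $\kappa>4$, each arc of $\CL$ is an $\SLE_\kappa$-type curve and encloses regions on both of its sides. Hence near $x$ there are arbitrarily small components of $\C\setminus\CL$ which $\CL$ does not surround. Since loops do not cross, the outermost loop around a typical point of such a component lies in its closure.
\end{proof}

From now on $K$ denotes a closed square in $D$, and $|A|$ is the area of $A$. The constants $C,c>0$ may change from line to line. They may depend on the fixed data, but not on $\eps$, $n$, or the points of $K$. Set
\[
a_\CL=|A_\CL\cap K|,\qquad \tN_z(y)=\#\{\CL: z\in A_\CL,\ a_\CL>1/y\}.
\]
Each of $\CN_z$, $\CN_z^*$, and $\tN_z$ counts an initial segment of the sequence of loops around $z$.

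\begin{lemma}\label{lem:counts}
Fix $j\ge1$. For $z\in K$, $0<r\le1$, and $y\ge1$,
\begin{gather}
\P[\CN^*_z(r)\ge n]\le Cr^{-1}e^{-cn},\qquad \E[\CN^*_z(r)^j]\le C\log^j(e/r),\label{eq:tail}\\
\E\big[|\tN_z(y)-\CN_z(y^{-1/2})|^j\big]\le C,\label{eq:areacount}\\
\E\big[\#\{\CL:a_\CL>1/y\}\big]\le Cy.\label{eq:number}
\end{gather}
\end{lemma}
\begin{proof}
If $\CN_z(r)\ge n$ then $R_n(z)\ge r$, which has probability at most $R_0(z)\Theta(-1)^n/r$. With (P3) this gives \eqref{eq:tail}.

Let $r=y^{-1/2}$. We always have $\tN_z(y)\le\CN_z^*(r/2)$, so \eqref{eq:areacount} follows from \eqref{eq:tail} unless $r$ is small. For small $r$, the set $B(z,2r)\cap K$ contains a quarter disk of area $\pi/y$, so $\tN_z(y)\ge\CN_z(2r)$. At the stopping time $\CN_z(2r)+1$ the conformal radius is at most $8r$. By (P2), $\CN_z(r/2)-\CN_z(2r)$ therefore has bounded moments, and (P3) gives \eqref{eq:areacount}.

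For $y\ge4$,
\[
\#\{\CL:1/y<a_\CL\le4/y\}\le y\int_K\big(\tN_z(y)-\tN_z(y/4)\big)\,dz,
\]
which has expectation $O(y)$ by the above. Also $\#\{\CL:a_\CL>1/4\}\le4\int_K\tN_z(4)\,dz$. Summing over scales gives \eqref{eq:number}.
\end{proof}

The next lemma is a variant of the conditioning argument in \cite[Section~4]{MWW}. Fix $a_0>0$ so small that $a_0\log\Theta(\lambda_*/2)\le\lambda_*/8$. For small $\eps$, put
\[
n=n(\eps)=\lfloor a_0\log(1/\eps)\rfloor,\qquad G_z=\{R_n(z)\ge\eps^{1/2}\}.
\]
On $G_z$ we have $B(z,\eps)\subset U_z^n$. Markov's inequality for $R_n(z)^{-\lambda_*/2}$ gives $\P[G_z^c]\le C\eps^c$.

\begin{lemma}\label{lem:decouple}
Let $(Y(z))_{z\in K}$ be jointly measurable complex random variables with $\E[|Y(z)|^4]\le A^4$. Suppose that on $G_z$, the value $Y(z)$ is determined by $\CF_n$ and the configuration in $U_z^n$. Then $Y^\circ(z)=Y(z)-\one_{G_z}\E[Y(z)\mid\CF_n]$ satisfies
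\[
\iint_{K\times K}\big|\E\big[Y^\circ(z)\overline{Y^\circ(w)}\big]\big|\,dz\,dw\le CA^2\eps^c .
\]
\end{lemma}
\begin{proof}
On the $\CF_n$-measurable event $E_{z,w}=G_z\cap G_w\cap\{w\notin U_z^n\}$, the two factors are conditionally independent and centered. So the integrand is at most $4A^2\,\P[E_{z,w}^c]^{1/2}$. By \eqref{eq:tail} with $r=e^{-cn/2}$,
\[
\int_K\P[w\in U^n_z]\,dw\le\pi r^2+|K|\,\P[\CN^*_z(r)\ge n]\le C\eps^c .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Renewal estimates}\label{sec:renewal}

By \eqref{eq:SSW}, $|\Theta(\lambda)|\le Ce^{-c|\im\lambda|^{1/2}}$ in the strip $|\re\lambda|\le\lambda_*/2$. In particular $T$ has a bounded continuous density $\mathsf p$. For complex $x$ near $1$, let $v_x=\sum_{n\ge1}x^n\mathsf p^{*n}$. Iteration shows that if $G$ is locally bounded on $[0,\infty)$ and
\begin{equation}\label{eq:renewal}
G(u)=F(u)+x\,\E[G(u-T);\,T\le u],
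\end{equation}
then $G=F+F*v_x$.

\begin{lemma}\label{lem:renewal}
There are $\alpha_0>0$, a neighborhood of $1$ in $\C$, and an analytic function $\ell$ on it with $\ell(1)=0$ and $x\Theta(\ell(x))=1$, such that uniformly for $x$ in the neighborhood and $u\ge0$,
\[
v_x(u)=\frac{e^{-\ell(x)u}}{x\,\Theta'(\ell(x))}+O(e^{-\alpha_0u}).
\]
\end{lemma}
\begin{proof}
Since $T$ has a density, the only zero of $1-\Theta$ on the imaginary axis is a simple zero at $0$. By the decay of $\Theta$, it is the only zero in some strip $|\re\lambda|\le\alpha_0$. For $x$ near $1$, Rouch\'e's theorem shows that $1-x\Theta$ has exactly one zero $\ell(x)$ in this strip. Moreover $1-x\Theta$ is bounded away from zero on the boundary of the strip, and $|x|\Theta(-\alpha_0)<1$. Fourier inversion gives
\[
v_x(u)=\frac1{2\pi i}\int_{\re\lambda=-\alpha_0}\frac{x\Theta(\lambda)}{1-x\Theta(\lambda)}\,e^{-\lambda u}\,d\lambda .
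\]
Move the contour to $\re\lambda=\alpha_0$ and collect the residue at $\ell(x)$.
\end{proof}

\begin{lemma}\label{lem:mean}
There are constants $c_\kappa,C,c$, depending only on $\kappa$, such that for every simply connected $U\subsetneq\C$, $z\in U$, and $\eps\le R:=\CR(z;U)$,
\[
\big|\E[\CN^U_z(\eps)]-\nu\log(R/\eps)-c_\kappa\big|\le C(\eps/R)^c .
\]
\end{lemma}
\begin{proof}
Let $G(u)=\E[\CN_0^\D(e^{-u})]$, which is nondecreasing, and let $v=\log(R/\eps)$. By (P2), $\E[\CN_z^U(\eps)]\le C(1+v)$. For large $v$, the distortion theorem gives
\begin{equation}\label{eq:sandwich}
G(v-Ce^{-v})\le\E[\CN_z^U(\eps)]\le G(v+Ce^{-v}).
\end{equation}
Condition on the first loop around $0$ in $\D$. The event $\{T>u/2\}$ has probability $O(e^{-cu})$. On its complement we apply \eqref{eq:sandwich} with $U=U_0^1$ and $v=u-T$. With $\delta=Ce^{-u/2}$, monotonicity gives
\[
\E\big[G(u-T+\delta)-G(u-T-\delta);\,T\le u/2\big]\le2\delta\,\|\mathsf p\|_\infty\,G(u+\delta).
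\]
Hence $G$ satisfies \eqref{eq:renewal} with $x=1$ and $F(u)=1+O(e^{-cu})$. Since $v_1(u)=\nu+O(e^{-\alpha_0u})$, we get $G(u)=\nu u+c_\kappa+O(e^{-cu})$. Apply \eqref{eq:sandwich} once more.
\end{proof}

\section{Convergence to the limiting field}\label{sec:conv}

Fix $s>0$ and $1<q<\infty$. Let $\kk$ be the Bessel kernel of order $s$, so that the norm of $g$ in $W^{-s,q}(\C)$ is $\|\kk*g\|_{L^q}$. The kernel is positive, radially decreasing, of total mass one, and exponentially decaying. It lies in $L^{1+\delta}$ for some $\delta>0$. If $s<2$, then $\kk(x)\asymp|x|^{s-2}$ near $0$, and if $s\geq2$, then $\kk\in L^q$ \cite[Chapter~V]{Stein}. For a function $g$ on $D$, write
\[
\|g\|=\|\kk*(\one_Kg)\|_{L^q}.
\]
Then $\|g\|\le\|g\|_{L^q(K)}$, and $|g|\le g'$ implies $\|g\|\le\|g'\|$. A family which is Cauchy in this seminorm for each rational square $K\subset D$ converges in $W^{-s,q}_\loc(D)$.

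We start with the unweighted count. Let $\bN(\eps)$ be the function $z\mapsto\CN_z(\eps)-\nu\log(1/\eps)$.

\begin{proposition}\label{prop:unweighted}
Almost surely $\bN(\eps)$ is Cauchy for $\|\cdot\|$ as $\eps\to0$, and $\E\sup_{\eps\le1}\|\bN(\eps)\|<\infty$.
\end{proposition}
\begin{proof}
Let $\eps$ be small, $\eps^2\le\eps'\le\eps$, and $Y=\bN(\eps')-\bN(\eps)$. By \eqref{eq:tail}, each $L^j(\P)$ norm of $Y(z)$ is $O(\log(1/\eps))$. By (P1) and Lemma~\ref{lem:mean}, $\E[Y(z)\mid\CF_n]=O(\eps^c)$ on $G_z$. Lemma~\ref{lem:decouple} then shows that $(z,w)\mapsto\E[Y(z)Y(w)]$ has $L^1(K^2)$ norm $O(\eps^c)$. Its supremum is $O(\log^2(1/\eps))$. Since $\kk*\kk\in L^{1+\delta}$, H\"older's inequality gives
\[
\E\big[\|\kk*(\one_KY)\|_{L^2}^2\big]=\iint_{K\times K}(\kk*\kk)(z-w)\,\E[Y(z)Y(w)]\,dz\,dw\le C\eps^c .
\]
By Young's inequality, the norms of $\kk*(\one_KY)$ in $L^1(\P\otimes dx)$ and $L^{2q}(\P\otimes dx)$ are $O(\log(1/\eps))$. Interpolating with the $L^2$ bound gives $\E\|Y\|\le C\eps^c$.

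With $\eps_j=e^{-\sqrt j}$, it follows that $\sum_j\E\|\bN(\eps_{j+1})-\bN(\eps_j)\|<\infty$. For $\eps_{j+1}\le\eps\le\eps_j$ we use monotonicity, as in \cite[Lemma~6.1]{MWW}. We have $0\le\CN(\eps)-\CN(\eps_j)\le\CN(\eps_{j+1})-\CN(\eps_j)$, so
\[
\|\bN(\eps)-\bN(\eps_j)\|\le\|\bN(\eps_{j+1})-\bN(\eps_j)\|+C\log(\eps_j/\eps_{j+1}).
\]
The last term tends to zero, and both claims follow.
\end{proof}

For the weights we need a maximal inequality.

\begin{lemma}\label{lem:max}
Let $\sigma_i$ be finitely many independent uniform signs, $x_i\in\R$, and $\phi_i:(0,1]\to[0,b_i]$ nonincreasing. Then
\[
\E\sup_\eps\Big|\sum_i\sigma_ix_i\phi_i(\eps)\Big|^q\le C_q\Big(\sum_ix_i^2b_i^2\Big)^{q/2}.
\]
\end{lemma}
\begin{proof}
Let $V=\sum x_i^2b_i^2$ and $F=\sum x_i^2b_i\phi_i$, which takes values in $[0,V]$. By monotonicity,
\[
\sum_i x_i^2(\phi_i(\eps)-\phi_i(\eps'))^2\le|F(\eps)-F(\eps')|.
\]
So the process is subgaussian for the pseudometric $|F(\eps)-F(\eps')|^{1/2}$. In this pseudometric, $(0,1]$ has diameter at most $\sqrt V$ and is covered by $1+V/\delta^2$ balls of radius $\delta$. The claim follows from Dudley's entropy bound \cite[Chapter~11]{LT}.
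\end{proof}

Let $\omega(a)=\|\kk*\one_B\|_{L^q}$, where $B$ is a disk of area $a$. The Riesz rearrangement inequality gives $\|\one_{A_\CL}\|\le\omega(a_\CL)$. If $s<2$ and $r\le1$, then $\kk*\one_{B(0,r)}(x)\asymp r^2\max(r,|x|)^{s-2}$ for $|x|\le1$. Integrating, we find for $a\le1$ that
\begin{equation}\label{eq:omega}
\omega(a)\asymp\begin{cases}a^{1/p}&p>1,\\ a\log^{1/q}(e/a)&p=1,\\ a&p<1,\end{cases}
\qquad\text{and hence}\qquad \ang x\,\omega(1/\Upsilon(x))\asymp1 .
\end{equation}
Suppose $m=\E[\xi]$ is finite, and set
\[
\beta(\eps)=m\nu\log(1/\eps)-\gamma(\eps)=\nu\,\E\big[\xi\log^+(\ang\xi^{-1/2}/\eps)\big].
\]

\begin{proposition}\label{prop:weighted}
If $\E[\Upsilon(\xi)]<\infty$, then almost surely $\CS(\eps)-\beta(\eps)$ is Cauchy for $\|\cdot\|$ as $\eps\to0$. If moreover $s=q=2$, then $\E\sup_{\eps\le1}\|\CS(\eps)-\beta(\eps)\|^{1/2}<\infty$.
\end{proposition}
\begin{proof}
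We only consider loops with $a_\CL>0$. Call $\CL$ \emph{heavy} if $a_\CL>1/\Upsilon(\xi_\CL)$. Set $\xi'_\CL=0$ for heavy loops and $\xi'_\CL=\xi_\CL$ for the others, and let $m_\CL=\E[\xi'_\CL\mid\Gamma]$. On $K$ we have $\CS(\eps)=H_\eps+X_\eps+\Delta_\eps$, where
\[
H_\eps=\sum_{\CL\text{ heavy}}\xi_\CL\one_{A^\eps_\CL},\qquad
X_\eps=\sum_\CL(\xi'_\CL-m_\CL)\one_{A_\CL^\eps},\qquad
\Delta_\eps=\sum_\CL m_\CL\one_{A^\eps_\CL}.
\]
For $\eps$ bounded below, only finitely many loops contribute. Each $\one_{A^\eps_\CL}$ converges to $\one_{A_\CL}$ in $L^q(K)$.

\emph{Step 1: heavy loops.} By \eqref{eq:number}, the expected number of heavy loops is at most $C\,\E[\Upsilon(\xi)]$, so $H_\eps$ converges. Now let $s=q=2$, so that $\Upsilon(x)=\ang x$ and $\omega(a)\le Ca$. Summing \eqref{eq:number} over dyadic scales gives $\E\sum_{a_\CL>1/y}a_\CL^{1/2}\le Cy^{1/2}$. Hence
\[
\E\sup_\eps\|H_\eps\|^{1/2}\le C\,\E\sum_{\CL\text{ heavy}}|\xi_\CL a_\CL|^{1/2}\le C\,\E\ang\xi .
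\]

\emph{Step 2: the square function.} Let $f_\CL=\kk*\one_{A_\CL\cap K}$. For a set $J$ of loops, let
\[
Q_J=\Big(\sum_{\CL\in J}(\xi'_\CL f_\CL)^2\Big)^{1/2}.
\]
We claim that $\E\|Q_\Gamma\|_{L^q}<\infty$.

Let $r>\max(p,1)$ and $y=\Upsilon(x)$. On average there are $O(2^jy)$ loops with $2^{-j-1}/y<a_\CL\le2^{-j}/y$. Summing over $j\ge0$ and using \eqref{eq:omega}, we get
\[
\E\sum_{a_\CL\le1/y}|x|^r\omega(a_\CL)^r\le Cy\,|x|^r\omega(1/y)^r\le Cy.
\]
Integrating in $\mu(dx)$ gives
\begin{equation}\label{eq:light}
\E\sum_\CL\|\xi'_\CL f_\CL\|_{L^q}^r\le C\,\E[\Upsilon(\xi)].
\end{equation}
Note that $p<q$. If $p<2$, take $r=\min(q,2)$. Then $\|Q_\Gamma\|_{L^q}^r\le\sum\|\xi'_\CL f_\CL\|_{L^q}^r$, and the claim follows.

If $p\ge2$, then $\E[\xi^2]<\infty$, and Rosenthal's inequality conditionally on $\Gamma$ gives
\[
\E[Q_\Gamma(x)^q]\le C\,\E\Big[\Big(\sum_\CL f_\CL(x)^2\Big)^{q/2}\Big]+C\,\E\sum_\CL|\xi'_\CL f_\CL(x)|^q .
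\]
The last term is integrable in $x$ by \eqref{eq:light} with $r=q$. At most $\CN^*_z(|z-w|)$ loops surround both $z$ and $w$. So by \eqref{eq:tail} and Minkowski's inequality, the $L^{q/2}(\P)$ norm of $\sum f_\CL(x)^2$ is at most
\[
C\iint_{K\times K}\kk(x-z)\,\kk(x-w)\Big(1+\log^+\frac1{|z-w|}\Big)dz\,dw\le C\,\kk*\one_K(x),
\]
where we used $\kk\in L^{1+\delta}$. Since $\kk*\one_K\in L^{q/2}$, the claim follows in this case too.

\emph{Step 3: the centered sum.} Let $J_j=\{\CL:a_\CL\le1/j\}$, and let $X^j_\eps$ be the part of $X_\eps$ coming from $J_j$. Symmetrize conditionally on $\Gamma$. Then apply Lemma~\ref{lem:max} at each $x$, with $\phi_\CL(\eps)=\kk*\one_{A^\eps_\CL\cap K}(x)$, and integrate in $x$. This gives
\[
\E\sup_\eps\|X^j_\eps\|\le C\,\E\|Q_{J_j}\|_{L^q}.
\]
The right side tends to $0$ by dominated convergence. The difference $X_\eps-X_\eps^j$ involves finitely many loops, so it converges. Thus $\limsup_{\eps,\eps'\to0}\|X_\eps-X_{\eps'}\|$ has expectation zero. Since $X^1_\eps=X_\eps$, we also have $\E\sup_\eps\|X_\eps\|<\infty$.

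\emph{Step 4: the drift.} By the definition of $m_\CL$,
\[
\Delta_\eps=\int x\,\big(\CN(\eps)-\tN(\Upsilon(x))\big)^+\mu(dx).
\]
Let $r_x=\Upsilon(x)^{-1/2}$ and
\[
\Delta_{\eps,x}=\big(\CN(\eps)-\tN(\Upsilon(x))\big)^+-\nu\log^+(r_x/\eps).
\]
For $\eps<r_x$ this equals $\bN(\eps)-\min(\CN(\eps),\tN(\Upsilon(x)))-\nu\log r_x$. Almost surely it converges for every $x$, by Proposition~\ref{prop:unweighted} and because $\tN(y)\in L^q(K)$ for all $y$.

If we replace $\tN(\Upsilon(x))$ by $\CN(r_x)$ in the definition of $\Delta_{\eps,x}$, we obtain $\bN(\min(\eps,r_x))-\bN(r_x)$. Therefore
\[
\sup_\eps\|\Delta_{\eps,x}\|\le2\sup_{r\le1}\|\bN(r)\|+\|\tN(\Upsilon(x))-\CN(r_x)\|_{L^q(K)}.
\]
The expectation of the right side is bounded in $x$, by Proposition~\ref{prop:unweighted} and \eqref{eq:areacount}. By dominated convergence, $\int x\,\Delta_{\eps,x}\,\mu(dx)$ is almost surely Cauchy, and its supremum norm over $\eps$ is integrable.

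Finally, the deterministic quantity $\nu\int x\log^+(r_x/\eps)\,\mu(dx)-\beta(\eps)$ is bounded and convergent. Indeed, its integrand converges pointwise and is dominated by $\nu|x|\log(\Upsilon(x)/\ang x)\le\nu\Upsilon(x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exist}(i) and~\ref{thm:reg}(i)]
For $q=2$ and $s>1$ we have $\Upsilon(x)=\ang x$. So whenever $\E|\xi|<\infty$ we may define
\[
\Phi=\lim_{\eps\to0}\big(\CS(\eps)-\beta(\eps)\big),\qquad h=\Phi-m\big(\nu\log\CR(\,\cdot\,;D)+c_\kappa\big).
\]
Since $h_\eps+\gamma(\eps)=\CS(\eps)-\beta(\eps)-m\,\E[\bN(\eps)]$, the convergence statements follow from Proposition~\ref{prop:weighted} and Lemma~\ref{lem:mean}.

For conformal invariance, let $\acute\CS$ denote the weighted count for $\varphi(\Gamma)$. It suffices to show that $\acute\CS(\eps)-\beta(\eps)$ converges to a distribution $\acute\Phi$ with
\begin{equation}\label{eq:cov}
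\acute\Phi\circ\varphi=\Phi+m\nu\log|\varphi'|.
\end{equation}
Both $\CS$ and $\beta$ are additive under the decomposition $\xi=\xi^+-\xi^-$, so assume $\xi\ge0$. Fix an outcome for which $\CS(\eps)-\beta(\eps)\to\Phi$. The rest of the argument is deterministic and applies to every $\varphi$.

Let $f\ge0$ be a test function on whose support $\big|\log|\varphi'|-l\big|<\delta$ for some constant $l$. For small $\eps$ and $z$ in this support,
\[
\CS_z(\eps e^{-l+\delta})\le\acute\CS_{\varphi(z)}(\eps)\le\CS_z(\eps e^{-l-\delta}).
\]
By dominated convergence, $\beta(\eps e^{-u})-\beta(\eps)\to m\nu u$ for each $u$. Hence every limit point of $\int f(z)(\acute\CS_{\varphi(z)}(\eps)-\beta(\eps))\,dz$ lies within $2m\nu\delta\int f$ of $\ang{\Phi+m\nu\log|\varphi'|,f}$. A partition of unity extends this to every test function $f\ge0$, with $\delta$ arbitrarily small. This proves \eqref{eq:cov}.
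\end{proof}

We record two further properties. Directly from the definition,
\begin{equation}\label{eq:markov}
\Phi=\Sigma_n+\Phi^U\quad\text{on each $U\in\CU_n$}.
\end{equation}
By the last claim of Proposition~\ref{prop:weighted}, there is a random variable $\Xi$ with $\E[\Xi^{1/2}]<\infty$ such that
\begin{equation}\label{eq:Xi}
|\ang{\Phi^\D,g}|\le\Xi\,\|g\|_{C^2}\quad\text{for all $g\in C_c^\infty(B(0,1/2))$}.
\end{equation}
We also fix $\rho\in C_c^\infty(\D)$ with $\int\rho=1$, and write $\rho_{z,r}=r^{-2}\rho((\cdot-z)/r)$.

\section{Necessity of the moment conditions}\label{sec:sharp}

Let $r_\CL$ be the largest radius of a ball centered in $K$ and surrounded by $\CL$. Take a second, independent set of weights on the same loops, and let $\zeta_\CL$ be the difference of the two weights of $\CL$.

\begin{lemma}\label{lem:large}
If $\E[\Upsilon(\xi)]=\infty$, then almost surely, for every $M$, infinitely many loops satisfy $|\zeta_\CL|\,\omega(\pi r_\CL^2)>M$.
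\end{lemma}
\begin{proof}
Let $Y(r)=\#\{\CL:r_\CL\ge r\}$, which is finite by \eqref{eq:number}. For $A>1$ and $r\le1/A$,
\[
A^2r^2\,Y(r)\ge\int_K\big(\CN_z(r)-\tN_z((Ar)^{-2})\big)\,dz .
\]
By \eqref{eq:areacount} and Proposition~\ref{prop:unweighted}, the integral differs from $\nu|K|\log A$ by a variable whose $L^1$ norm is bounded uniformly in $A$ and $r$. Taking $A$ large, we see that for each $\delta>0$ there is $c_\delta>0$ with
\begin{equation}\label{eq:many}
\P[Y(r)\ge c_\delta r^{-2}]\ge1-\delta\quad\text{for all small $r$}.
\end{equation}

Let $\tilde\mu$ be the law of $\zeta$, and note that $\int\Upsilon\,d\tilde\mu=\infty$. By \eqref{eq:omega}, there are $C_M$ and $x_0$ such that $|x|\,\omega(\pi r^2)>M$ whenever $|x|\ge x_0$ and $r\ge C_M\Upsilon(x)^{-1/2}$. By the conditional Borel--Cantelli lemma, it suffices to show that
\[
I=\int_{|x|\ge x_0}Y\big(C_M\Upsilon(x)^{-1/2}\big)\,\tilde\mu(dx)
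\]
is almost surely infinite. Suppose that $\P[I\le C]=2\delta>0$ for some $C$. Then \eqref{eq:many} gives $\E[Y(r);\,I\le C]\ge\delta c_\delta r^{-2}$ for small $r$. Integrating, we get $\E[I;\,I\le C]=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(ii)]
Choose $K$ inside $\{f>0\}$ and apply Lemma~\ref{lem:large} with $s=q=2$. It shows that $\sup_\CL|\zeta_\CL|\int_{A_\CL}f=\infty$. Hence $\max_\CL|\zeta_\CL|\int_{A^\eps_\CL}f\to\infty$ almost surely. By symmetry, the absolute value of $\sum_\CL\zeta_\CL\int_{A_\CL^\eps}f$ is at least this maximum with probability at least $1/2$. So the sum is not tight. But it is the difference of two copies of $\int f\CS(\eps)-b(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(ii)]
Let $\chi\in C_c^\infty(D)$ be nonnegative and equal to $1$ near a square $K$. Let $\tilde h=\lim_\eps\sum\zeta_\CL\one_{A_\CL^\eps}$ be the difference of the fields given by the two sets of weights. Condition on $\Gamma$ and on all the $|\zeta_\CL|$, so that the signs are independent and uniform.

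Flipping the sign of $\zeta_\CL$ changes $\tilde h$ by $2\zeta_\CL\one_{A_\CL}$. When $r_\CL$ is small, positivity of $\kk$ gives $\|\chi\one_{A_\CL}\|_{W^{-s,q}}\ge\omega(\pi r_\CL^2)$. For each such loop, then,
\[
\|\chi\tilde h\|_{W^{-s,q}}\ge|\zeta_\CL|\,\omega(\pi r^2_\CL)
\]
with conditional probability at least $1/2$. By Lemma~\ref{lem:large}, the norm is infinite with conditional probability at least $1/2$. This is a tail event for the signs, so it holds almost surely.

The two fields are i.i.d.\ given $\Gamma$. If $\chi h\in W^{-s,q}$ had positive probability, so would $\chi\tilde h\in W^{-s,q}$. Countably many choices of $\chi$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(iii)]
Suppose the claim fails. By Lebesgue differentiation and Fubini's theorem, there is a fixed $z$ such that $\ang{\Phi,\rho_{z,r}}$ converges as $r\to0$ with positive probability.

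Take $r=R_n(z)/8$, and let $\Psi:\D\to U^n_z$ be conformal with $\Psi(0)=z$. By the distortion theorem, $g=|\Psi'|^2\rho_{z,r}\circ\Psi$ is supported in $B(0,1/2)$ and bounded in $C^2$. By \eqref{eq:cov}, \eqref{eq:markov}, and \eqref{eq:Xi}, the variables
\[
\ang{\Phi,\rho_{z,r}}-\big(\Sigma_n(z)+m\nu\log R_n(z)\big)
\]
are tight in $n$. The term in parentheses is a random walk with steps distributed as $\xi-m\nu T$, and these are not constant when $\mu\ne\delta_0$. The probability that the walk lies in a given bounded interval therefore tends to $0$. Since $R_n(z)\to0$, this is a contradiction.
\end{proof}

\section{Exponentials of the nesting field}\label{sec:chaos}

In this section and the next, $\xi\ge0$ has finite mean and $D=\D$. Let $\hat\mu(\theta)=\E[e^{-\theta\xi}]$, which is continuous for $\re\theta\ge0$ and analytic for $\re\theta>0$.

The function $\Theta$ maps $[0,\lambda_*)$ onto $[1,\infty)$ with positive derivative. So the function $\ell$ of Lemma~\ref{lem:renewal} extends analytically to a complex neighborhood of $(0,1]$. For $\theta$ near $[0,\infty)$ with $\re\theta\ge0$, define
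\[
\lambda(\theta)=\ell(\hat\mu(\theta)),\qquad Z_n^\theta(z)=e^{-\theta\Sigma_n(z)}R_n(z)^{-\lambda(\theta)},\qquad M^\theta_n(f)=\int f(z)Z_n^\theta(z)\,dz .
\]
Since $\hat\mu(\theta)\Theta(\lambda(\theta))=1$, both $Z_n^\theta(z)$ and $M^\theta_n(f)$ are martingales. For real $\theta$ we have $0\le\lambda(\theta)<\lambda_*<1$.

\begin{proposition}\label{prop:Lp}
Each $\theta_0\ge0$ has a neighborhood in $\{\re\theta\ge0\}$ on which, for every $f\in C_c(\D)$, the martingale $M_n^\theta(f)$ converges in $L^1$, uniformly in $\theta$.
\end{proposition}
\begin{proof}
Let $\lambda_0=\lambda(\theta_0)$, and let $a\in(0,1)$ be small enough that $\lambda_0+a<\lambda_*$. Since $\lambda_0<1$, on a small neighborhood of $\theta_0$ we have
\[
(1+a)\re\theta\ge\theta_0\qquad\text{and}\qquad(1+a)\re\lambda(\theta)\le\lambda_0+a .
\]
As $R_n\le1$ and $\Sigma_n\ge0$, this gives $|Z_n^\theta|^{1+a}\le Z_n^{\theta_0}R_n^{-a}$. It also gives $\E[|Z^\theta_{n+1}-Z^\theta_n|^{1+a}\mid\CF_n]\le C|Z^\theta_n|^{1+a}$.

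Given $\CF_n$, the integrals $\int_Uf\,(Z^\theta_{n+1}-Z^\theta_n)$ for $U\in\CU_n$ are independent and centered. The von Bahr--Esseen inequality \cite{vBE}, followed by H\"older's inequality on each $U$, gives
\[
\E\big[|M^\theta_{n+1}(f)-M^\theta_n(f)|^{1+a}\big]\le C\int_{\operatorname{supp}f}\E\big[|U_z^n|^a\,Z_n^{\theta_0}(z)\,R_n(z)^{-a}\big]\,dz .
\]
It suffices to bound the integrand by $Ce^{-cn}$. A M\"obius map of bounded distortion reduces this to $z=0$. Let $O_n=\sup\{|w|:w\in U_0^n\}$, and let $\mathbb Q$ have density $Z_n^{\theta_0}(0)$ on $\CF_n$. We must bound $\E^{\mathbb Q}[O_n^{2a}R_n^{-a}]$.

The normalized conformal map $\D\to U_0^n$ is a composition $\varphi_1\circ\dots\circ\varphi_n$ of i.i.d.\ self-maps of $\D$ fixing $0$, with $\varphi_i'(0)=e^{-T_i}$. Under $\mathbb Q$ these maps are still i.i.d., with an equivalent law, and $T_i$ still has exponential tails. By \eqref{eq:tail}, there is $j$ such that a block of $j$ consecutive maps sends $\D$ into $B(0,1/2)$ with positive probability. If $\varphi_{i+1}\circ\dots\circ\varphi_{i+j}$ does so and $i+j\le n$, then $O_n\le2R_i$ by the distortion theorem.

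Examine disjoint blocks backward from $n$ until one succeeds, using $O_n\le R_0$ if none does. This shows that
\[
\log(O_n/R_n)\le\log2+T_n+T_{n-1}+\dots+T_{n-N+1},
\]
where $N\le n$ has a geometric tail. Hence $\log(O_n/R_n)$ has exponential tails under $\mathbb Q$, uniformly in $n$. If $a$ was chosen small enough, then
\[
\E^{\mathbb Q}[O_n^{2a}R_n^{-a}]\le\E^{\mathbb Q}[(O_n/R_n)^{4a}]^{1/2}\,\E^{\mathbb Q}[R_n^{2a}]^{1/2}\le Ce^{-cn}.\qedhere
\]
\end{proof}

Write $M_\theta(f)$ for the limit. For real $\theta$, the measures $Z_n^\theta(z)\,dz$ converge vaguely, almost surely, to a Radon measure $M_\theta$ with nonzero intensity. The same formula defines $M_\theta^U$ in any simply connected domain $U$. From the definition, for conformal $\varphi$,
\begin{equation}\label{eq:Mcov}
M_\theta^{\varphi(U)}(\varphi(B))=\int_B|\varphi'|^{2-\lambda(\theta)}\,dM^U_\theta,\qquad\text{and}\qquad
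M_\theta=e^{-\theta\Sigma_n}M^U_\theta\ \text{ on each }U\in\CU_n .
\end{equation}

To relate $M_\theta$ to $h$, define the mollified field
\[
\psi^U_\eps(z)=\ang{\Phi^U,\rho_{z,\eps}}+m\nu\log(1/\eps).
\]
By \eqref{eq:cov}, it is unchanged when $U$, $z$, and $\eps$ are translated and scaled together.

\begin{lemma}\label{lem:char}
There are $\alpha,t_0>0$ and numbers $\cc(t)\ne0$ such that, uniformly for $|t|\le t_0$, all simply connected $U$, $z\in U$, and $\eps\le R/4$ with $R=\CR(z;U)$,
\[
\E\big[e^{-it\psi^U_\eps(z)}\big]=\cc(t)\,(\eps/R)^{\lambda(it)}+O\big((\eps/R)^\alpha\big).
\]
\end{lemma}
\begin{proof}
Let $G_t(u)=\E[\exp(-it\psi^\D_{e^{-u}}(0))]$. We first show that for $|t|\le1$,
\begin{equation}\label{eq:shape}
\E\big[e^{-it\psi^U_\eps(z)}\big]=G_t(\log(R/\eps))+O((\eps/R)^c).
\end{equation}
We may assume that $z=0$, $R=1$, and $\eps$ is small. Couple the configurations in $\D$ and $U$ by the conformal map $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. By \eqref{eq:cov},
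\[
\psi^U_\eps(0)-\psi^\D_\eps(0)=\ang{\Phi^\D,g}+O(\eps),\qquad g=|\varphi'|^2\rho_{0,\eps}\circ\varphi-\rho_{0,\eps}.
\]
The function $g$ has integral zero and is supported in $B(0,2\eps)$. By the distortion theorem, its derivatives of order $j\le2$ are $O(\eps^{-1-j})$.

For the CLE in $\D$, let $\tau$ be the first $n$ with $R_n(0)\le\eps^{9/10}$. By the overshoot bound in (P2), $R_\tau\ge16\eps$ except with probability $O(\eps^c)$. On this event, let $\Psi:\D\to U_0^\tau$ be conformal with $\Psi(0)=0$. Then $g^*=|\Psi'|^2g\circ\Psi$ is supported in $B(0,1/2)$, has integral zero, and satisfies
\[
\|g^*\|_{C^2}\le CR_\tau^4\eps^{-3}\le C\eps^{3/5}.
\]
By \eqref{eq:cov} and \eqref{eq:markov},
\[
\ang{\Phi^\D,g}=\ang{\Phi^*,g^*}+m\nu\int g^*\log(|\Psi'|/R_\tau),
\]
where $\Phi^*$ is a copy of $\Phi^\D$ independent of $\CF_\tau$. By \eqref{eq:Xi}, this is $O(\eps^{3/5}(1+\Xi))$ for a copy of $\Xi$. Since $\E[\Xi^{1/2}]<\infty$, we obtain \eqref{eq:shape}.

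Now condition on the first loop around $0$ in $\D$ and on its weight. Apply \eqref{eq:markov} and \eqref{eq:shape} on $\{T\le u/2\}$, and use $|G_t|\le1$ on the complement. We find that $G_t$ satisfies \eqref{eq:renewal} with $x=\hat\mu(it)$ and a function $F_t$ with $|F_t(u)|\le Ce^{-\alpha u}$, for some $\alpha<\alpha_0$. When $|\lambda(it)|\le\alpha/2$, Lemma~\ref{lem:renewal} gives
\[
G_t(u)=\cc(t)e^{-\lambda(it)u}+O(e^{-\alpha u}),\qquad
\cc(t)=\frac{1}{x\,\Theta'(\lambda(it))}\int_0^\infty F_t(u)e^{\lambda(it)u}\,du .
\]
As $t\to0$ we have $G_t\to1$ pointwise, so $F_t(u)\to\P[T>u]$ and $\cc(t)\to1$. Together with \eqref{eq:shape}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:meas}
For every $\theta>0$, the measure $M_\theta$ is almost surely determined by $h$.
\end{proposition}
\begin{proof}
Let $f$ be continuous and supported in a square $K$. Let $|t|\le t_0$, $\lambda=\lambda(it)$, and $Y(z)=\exp(-it\psi^\D_\eps(z))$, which is a function of $h$. With $n=n(\eps)$, equation \eqref{eq:markov} and Lemma~\ref{lem:char} give
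\[
\E[Y(z)\mid\CF_n]=\cc(t)\,\eps^\lambda Z_n^{it}(z)+O(\eps^{\alpha/2})\quad\text{on }G_z .
\]
By the Cauchy--Schwarz inequality, $\E[|Z^{it}_n(z)|;\,G_z^c]\le C\,\Theta(2|\lambda|)^{n/2}\eps^c$. Lemma~\ref{lem:decouple} with $A=1$ then yields
\[
\E\Big|\eps^{-\lambda}\int fY-\cc(t)M_n^{it}(f)\Big|\le C\eps^{c-|\lambda|}+C\,\Theta(2|\lambda|)^{n/2}\eps^c ,
\]
where $c$ does not depend on $t$. For small $t$ the right side tends to $0$ with $\eps$. Hence $M_{it}(f)$ is determined by $h$ for all small real $t$.

Let $W$ be a bounded random variable and put
\[
F(\theta)=\E\big[(W-\E[W\mid h])\,M_\theta(f)\big].
\]
By Proposition~\ref{prop:Lp}, $F$ is continuous on a neighborhood of $[0,\infty)$ in the closed right half-plane, and analytic in its interior. It vanishes on a segment of the imaginary axis around $0$. By Schwarz reflection and the identity theorem, it vanishes on $[0,\infty)$. As $W$ is arbitrary, $M_\theta(f)=\E[M_\theta(f)\mid h]$. Countably many such $f$ determine $M_\theta$.
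\end{proof}

\section{Recovering the loops}\label{sec:recover}

We now let $\theta\to\infty$. The estimate of Proposition~\ref{prop:Lp} is not uniform in this limit, so we control $M_\theta$ through its quantiles.

Fix a disk $B_0=B(0,r_0)$, $r_0<1$, which meets the gasket of $\D$ with probability at least $3/4$, and let $X_\theta=M_\theta(B_0)$. Then $X_\theta>0$ almost surely. Indeed, given $\CF_n$, the domains $U\in\CU_n$ contained in $B_0$ carry positive mass independently, each with probability at least $\P[X_\theta>0]>0$. Their number tends to infinity by \eqref{eq:tail}.

For $0<\delta\le1/2$, choose $\qq_\theta(\delta)>0$ with
\[
\P[X_\theta>\qq_\theta(\delta)]\le\delta\le\P[X_\theta\ge\qq_\theta(\delta)],
\]
and write $\qq_\theta=\qq_\theta(1/2)$.

\begin{lemma}\label{lem:tight}
Let $U\subsetneq\C$ be simply connected, and let $B$ be open with compact closure in $U$.
\begin{enumerate}[(i)]
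\item On the event that $B$ meets the gasket of $U$, the family $(\qq_\theta/M^U_\theta(B))_{\theta>0}$ is tight.
\item The family $(M_\theta^U(B)/\qq_\theta)_{\theta>0}$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponent in \eqref{eq:Mcov} lies in $[1,2]$, so conformal maps distort masses on compact sets by factors bounded uniformly in $\theta$. We may therefore take $U=\D$. Let $E$ be the event in (i). We prove (i) with $\qq_\theta(\delta)$ in place of $\qq_\theta$, for any fixed $\delta$.

Fix $j$. By Lemma~\ref{lem:small}, on $E$ the set $B$ contains infinitely many points of the gasket. A uniformly translated square grid almost surely avoids any given finite set. So there is a deterministic fine grid such that, on $E$ and outside an event of probability $1/j$, at least $j$ open cells lie in $B$ and meet the gasket. By Lemma~\ref{lem:small} again, each of these cells contains an outermost loop.

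Apply (P4), with $X$ the union of $\partial\D$ and the part of the grid in $\D$. Call a resulting component \emph{free} if no loop meeting $X$ surrounds it. An outermost loop inside a cell belongs to the CLE of a free component in that cell. So the event $E'$ that $B$ contains at least $j$ free components satisfies $\P[E\setminus E']\le1/j$, and it is determined by the loops meeting $X$.

In a free component $V$, the loops around a point are exactly those of the CLE in $V$, so $M_\theta=M_\theta^V$ there. By \eqref{eq:Mcov}, on $E'$ we have
\[
M_\theta(B)\ge c'\max_{i\le j}X^{(i)}_\theta .
\]
Here $c'>0$ depends on the loops meeting $X$ but not on $\theta$, and given these loops the $X_\theta^{(i)}$ are independent copies of $X_\theta$. Therefore
\[
\limsup_{\eta\to0}\ \sup_{\theta>0}\ \P\big[E\cap\{M_\theta(B)<\eta\,\qq_\theta(\delta)\}\big]\le1/j+(1-\delta)^j .
\]
Letting $j\to\infty$ proves (i).

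Apply this with $B=B_0$. For each $\delta$ there is $\eta>0$ with $\P[X_\theta\ge\eta\,\qq_\theta(\delta)]>1/2$ for all $\theta$. Thus $\qq_\theta\ge\eta\,\qq_\theta(\delta)$, and so $\P[X_\theta>\qq_\theta/\eta]\le\delta$. This proves (ii) for $B_0$. A general $B$ is covered by finitely many M\"obius images of $B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
By conformal invariance and a change of sign, we may assume that $D=\D$ and $\xi\ge0$. (The family $(\CS_z(\eps))$ is equivalent to the function giving the total weight of the loops around each connected open set, so it too transforms naturally under conformal maps.)

Fix $z$, and fix $r<\dist(z,\partial\D)$ which is not an atom of the law of $\dist(z,\partial U^n_z)$ for any $n$. This excludes only countably many $r$. Let $B=B(z,r)$. On the event $\{\CN_z(r)=n\}$, the closure of $B$ almost surely lies in $U=U_z^n$, and $B$ meets the gasket of $U$. On this event \eqref{eq:Mcov} gives
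\[
M_\theta(B)=e^{-\theta\CS_z(r)}M_\theta^U(B).
\]
By Lemma~\ref{lem:tight}, applied conditionally on $\CF_n$, the variables $\log(M^U_\theta(B)/\qq_\theta)$ are tight on this event. Hence
\begin{equation}\label{eq:formula}
\CS_z(r)=-\lim_{\theta\to\infty}\frac1\theta\log\frac{M_\theta(B(z,r))}{\qq_\theta}\qquad\text{in probability}.
\end{equation}
The numbers $\qq_\theta$ are deterministic, so by Proposition~\ref{prop:meas}, $\CS_z(r)$ is determined by $h$.

Take a countable dense set of such pairs $(z,r)$. Every ball in $\D$ is an increasing union of balls from this set. A loop surrounds the ball exactly when it surrounds all of them, and only finitely many loops surround the first one. So $h$ determines $\CS_z(r)$ for all $z$ and $r$. The converse holds by the definition of $h$.

Now suppose that $\xi>0$ almost surely. The gasket of $\D$ is $\{z:\CS_z(0+)=0\}$, and the components of its complement are the elements of $\CU_1$. Each $U\in\CU_1$ has a nonempty gasket, so its weight is $\min_{z\in U}\CS_z(0+)$. Subtracting this weight and repeating inside $U$, we recover every $\CU_n$ together with its weights. For $\kappa\le4$ the loops are the boundaries of these domains, which proves (i).

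If $\mu=\delta_1$, the family $(\CU_n)_{n\ge1}$ in turn determines $h$. By (P1), given $\CU_1$ the later generations are independent of the outermost loops. So the outermost loops have the same conditional law given $h$ as given the gasket. For $\kappa>4$, they are almost surely not determined by the gasket \cite[Theorem~1.2]{MSW}. This proves (ii).
\end{proof}

\section{Further questions}\label{sec:questions}

\noindent\textbf{Question 1.} Does Theorem~\ref{thm:recover} hold for weights of both signs? Our proof uses positivity to continue $M_\theta$ to $\theta=+\infty$. For atomless $\mu$, one could try instead to continue along the imaginary axis. This would require a construction of $M_\theta$ when $\re\lambda(\theta)\geq\lambda_*$, of the kind carried out for the Ising magnetization field in \cite{CGS}.

\smallskip
\noindent\textbf{Question 2.} For $\xi>0$, does $M_\theta$ converge as $\theta\to\infty$ to a multiple of the natural measure on the gasket \cite{MS,MY}?

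\smallskip
\noindent\textbf{Question 3.} If $\kappa\le4$ and $0<\mu(\{0\})<1$, does $h$ determine the loops of weight zero?

\section*{Notation}
\begin{itemize}
\item $A_\CL$ is the set surrounded by $\CL$, and $a_\CL$ is its area within the square $K$.
\item $\CU_n$ is the set of domains of generation $n$, and $U_z^n$ is the one containing $z$.
\item $R_n(z)$ is the conformal radius of $U_z^n$, and $\Sigma_n(z)$ is the total weight of the first $n$ loops around $z$.
\item $\CN_z(r)$, $\CN^*_z(r)$, and $\tN_z(y)$ count the loops around $z$ which surround $B(z,r)$, leave $B(z,r)$, and have $a_\CL>1/y$, respectively.
\item $\Theta$ is the moment generating function \eqref{eq:SSW}, and $\Upsilon$ is defined in \eqref{eq:Ups}.
\item $\Phi=\lim(\CS(\eps)-\beta(\eps))$ differs from $h$ by a deterministic smooth function.
\end{itemize}

\end{document}
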